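\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\pn{\medskip\par\noindent}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On the lexicographic degree of Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the torus knot of type $(p,q)$, $p<q$, has a polynomial
parametrization of degree $(2p-1,q+1,c)$ only when $q=2p-1$. For $q>2p$ the
second degree exceeds $q+1$ by an amount linear in $q$. For $q<2p$ we find the
lexicographic degree exactly: it is $(2p-1,2p,2q-1)$. For $p\ge3$ we lower the
general upper bound on the second degree from $2q-1$ to
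$(\frac65+\frac2{5p})q+24p$.
\end{abstract}
{\bf keywords:} {Polynomial knots, torus knots, lexicographic degree,
Seifert circles, complex orientations}\\
{\bf Mathematics Subject Classification:} 14H50, 14P25, 26C10, 57K10

\section{Introduction}
Every knot is the closure in ${\bf S}^3$ of a polynomial embedding
$t\mapsto(x(t),y(t),z(t))$ (Vassiliev \cite{Va}, Shastri \cite{Sh}). Its
{\em lexicographic degree} is the smallest triple $(\deg x,\deg y,\deg z)$, for
the lexicographic order, among such embeddings. Ranjan and Shukla \cite{RS}
raised the problem of finding the minimal degrees for the torus knots $K_{p,q}$,
where $2\le p<q$ are coprime.

The first degree is $2p-1$, and Mishra \cite{Mi} obtained parametrizations of
degree $(2p-1,2q-1,2q)$. Since $K_{p,q}$ has crossing number $(p-1)q$, B\'ezout's
theorem shows that the second degree is at least $q+1$. Madeti and Mishra
\cite{MM} reached this value for $q=2p-1$.

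Koseleff and Pecker \cite{KP} proved that the value $q+1$ is not attained when
$p=2$ and $q>3$. Later, Brugall\'e, Koseleff and Pecker \cite{BKP} showed that
$K_{2,q}$ has lexicographic degree $(3,\frac{3q-1}2,\frac{3q+1}2)$. Both proofs
pass through alternating diagrams, which do not exist for $p\ge3$.

Our main result covers all torus knots.

\begin{theorem}\label{main}
If $K_{p,q}$ has a parametrization of degree $(2p-1,b,c)$, then
$$ b\ \ge\ q+1+\frac{p(q-2p)+1}{4p^2-7p+2}. $$
There is a parametrization of degree $(2p-1,q+1,c)$, for some $c$, if and only
if $q=2p-1$.
\end{theorem}
For $p=2$ the second assertion is the theorem of \cite{KP}, and the first gives
the sharp bound $b\ge(3q-1)/2$ of \cite{BKP}. For all $p$ and $q>2p$ we get
$b>q+q/(4p)$.

The proof uses no classification of diagrams. We show that a plane polynomial
curve with many crossings has many Seifert circles, and this bounds the genus of
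any knot above it. The key inequality is an affine counterpart of Rokhlin's
complex orientation formula \cite{Ro}, in the form given by Viro \cite{Vi} for
curves with double points. Its proof extends a linking number computation made in
\cite{BKP} for $\deg x=3$.

We complete the lower bound with two constructions.

\begin{theorem}\label{exact}
If $p<q<2p$, the lexicographic degree of $K_{p,q}$ is $(2p-1,2p,2q-1)$.
\end{theorem}

\begin{theorem}\label{upper}
If $p\ge3$, then $K_{p,q}$ has a parametrization of degree $(2p-1,b,c)$ with
$$ b\ \le\ \Bigl(\frac65+\frac2{5p}\Bigr)q+24p. $$
\end{theorem}
In the range of theorem \ref{exact}, the number $2q-1$ is also the petal number
of $K_{p,q}$ (\cite{KNY,Ni,LL}). As in those papers, its minimality comes from
the superbridge index, and the construction starts from a curve with a single
multiple point.

\section{The principal result}
We write $m=p-1$ and $a=2p-1=2m+1$. We do not distinguish a knot from its mirror
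image, which has the same degrees. For a polynomial $f$, we denote by $f[t',t]$
the polynomial $(f(t)-f(t'))/(t-t')$.

The knot $K_{p,q}$ has genus $(p-1)(q-1)/2$, bridge number $p$ (\cite{Sc}) and
superbridge index $\min(2p,q)$ (\cite{Ku}). The inequality of theorem \ref{main}
is a special case of the following one.

\begin{theorem}\label{genus}
If a knot of bridge number $p\ge2$ and genus $g$ has a parametrization of degree
$(2p-1,b,c)$, then
$$ (4p^2-7p+2)\,b\ \ge\ (2p-1)(4g+3p-5). $$
\end{theorem}

We first collect the standard restrictions on the degrees.

\begin{lemma}\label{deg}
Let $(x,y,z)$ parametrize a knot of bridge number $p\ge2$. Then
$\deg x\ge2p-1$. If $\deg x=2p-1$, then $x'$ has $2m$ distinct real roots and
$\deg y\ge2p$. If the knot is $K_{p,q}$, some coordinate has degree at least
$2\min(2p,q)-1$.
\end{lemma}
\Pf
Let $f$ be a nontrivial linear combination of $x,y,z$. It is not constant, since
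the knot is not planar. Let $d$ be its degree, and suppose its leading
coefficient positive. Then $f$ has at most $(d-1)/2$ local maxima. Cut the curve
by a large sphere and close it by an arc of this sphere. The arc can be chosen to
add only one local maximum, so $p\le(d+1)/2$. If $d=2p-1$, then $f$ must have $m$
local maxima, and therefore $m$ local minima. Taking $f=x$ and $f=y-\lambda x$
gives the first assertions. The last one holds because a polynomial knot whose
coordinates have degrees at most $d$ has superbridge index at most $(d+1)/2$
(\cite[Proposition 14]{DO}).
\EPf

The next lemma will identify the knots that we construct. It is a geometric form
of the known description of torus knots by Jucys--Murphy braids (see
\cite{GL,LL}). Let
$$ e_k=\lfloor kq/p\rfloor-\lfloor(k-1)q/p\rfloor,\qquad 1\le k\le p. $$

\begin{lemma}\label{rec}
Let $K\subset\CC\times\RR$ consist of a smooth arc
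$s\mapsto(i\,r(s)e^{2\pi is},z(s))$, $0\le s\le p$, and of the vertical segment
joining its ends, where $r>0$ and $r(0)=r(p)>r(k)$ for $k=1,\dots,p-1$. Suppose
that there are marks $0=s_0<s_1<\cdots<s_{2q}<s_{2q+1}=p$ such that
\begin{itemize}
\item[(i)] the interval $(k-1,k)$ contains exactly $e_k$ of the marks
$s_2,s_4,\dots,s_{2q}$;
\item[(ii)] $(-1)^j\bigl(r(s_j)-r(s_j-n)\bigr)>0$ for $1\le j\le2q$ and all
integers $1\le n\le s_j$;
\item[(iii)] if $s'<s$ have the same projection in $\CC$ and $s_j<s<s_{j+1}$,
then $(-1)^j(z(s)-z(s'))>0$.
\end{itemize}
Then $K$ is the knot $K_{p,q}$.
\end{lemma}
\Pf
Fix $r$ and marks satisfying (i) and (ii). The heights $z$ satisfying (iii) form
a convex set, so they all give the same knot. To get one of them, take
$z(s)=s\chi(s)$, where $|\chi|\le1$ and $\chi=(-1)^j$ on $(s_j,s_{j+1})$, except
very near $s_1,\dots,s_{2q}$. This works because, by (ii), the larger parameter
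of a double point is never near these marks. The same height works for all nearby
$r$ and marks, so the knot type is a locally constant function of these data.

The systems of marks satisfying (i) form a convex set. For each of them the
admissible $r$ form a convex set too. It is not empty: take
$r(s_j)=2^{(-1)^jj}$ for $1\le j\le 2q$, take $r=1$ at the other nonzero points
$s_j-n$, and take $r(0)=r(p)$ large. An admissible $r$ remains so when the marks
move slightly. Hence the knot type depends only on $(p,q)$.

Finally, the standard torus knot $r=2+\cos(2\pi qs/p)$, $z=\sin(2\pi qs/p)$
satisfies the hypotheses, with $s_j=jp/(2q)$ for $j<2q$ and $s_{2q}$ close to
$p$. Indeed, (i) is the definition of $e_k$, and (ii) holds since $p$ and $q$ are
coprime. For (iii), note that $z(s')=-z(s)\ne0$ at a double point.
\EPf

\section{Proof of the main result}
\subsection{Seifert circles and their levels}
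Let $(x,y,z)$ be as in theorem \ref{genus}, with $x$ monic. By lemma \ref{deg},
the $2m$ critical points of $x$ are real and simple, and $b\ge4$. Since $a$ is
odd, $x$ alone separates every large real parameter from all the others, so a
small perturbation of $y$ does not change the knot. We may therefore assume that
the complex curve $(x(t),y(t))$ is {\em generic}:
\begin{itemize}
\item it has no triple point, and its double points are transverse;
\item if $x'(c)=0$, then $y'(c)\ne0$ and no double point has abscissa $x(c)$.
\end{itemize}
Indeed, a triple point or a tangency imposes on $y$ two independent linear
conditions depending on one parameter, and the second requirement excludes
finitely many hyperplanes. From now on in this section, $c$ denotes a critical
point of $x$.

Let $N$ be the number of crossings of the real curve ${\cal C}=(x,y)(\RR)$. Let
$S$ be the number of {\em solitary points}, that is, of double points whose two
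parameters are complex conjugate. B\'ezout's theorem, applied to
$x[t',t]=y[t',t]=0$, gives
\begin{equation}\label{bezout}
N+S\le m(b-1).
\end{equation}
Smooth all the crossings of ${\cal C}$ according to the orientation. We obtain
one unbounded curve and $\nu$ circles, so the closed diagram has $\nu+1$ Seifert
circles. By Yamada's theorem \cite{Ya}, this number is at least the braid index,
which is at least the bridge number. Together with Seifert's algorithm, this
gives
\begin{equation}\label{seifert}
\nu\ge m,\qquad 2g\le N-\nu .
\end{equation}
Let $\sigma(t)=\sgn x'(t)\in\{0,\pm1\}$, and define the {\em index} of a point of
$\RR^2$ by
$$ I(\xi,\eta)=\frac12\sum_{t\in\RR,\ x(t)=\xi}\sigma(t)\,\sgn(\eta-y(t)). $$
It is constant on each region of the complement of ${\cal C}$, and it increases
by $1$ from the right side of ${\cal C}$ to the left side. It equals $\pm\frac12$
on the two unbounded regions, and $|I|\le m+\frac12$. Smoothing only merges
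regions of equal index. The {\em level} of a smoothed component is the mean of
the indices on its two sides. The unbounded component has level $0$. Let
$\ell_1,\dots,\ell_\nu$ be the levels of the circles; they are integers of
absolute value at most $m$.

The theorem rests on two estimates, whose proofs are postponed to paragraph
\ref{AB}.
\pn
{\bf Lemma A.} {\it We have $\ 2\sum|\ell_i|\le2m\nu-m(m-1)$.}
\pn
{\bf Lemma B.} {\it We have $\ N\le m^2b/a+(2m-1)S+2\sum|\ell_i|$.}

\subsection{Proof of theorems \ref{genus} and \ref{main}}
Lemmas A and B and inequality (\ref{bezout}) give
$$ N\le \frac{m^2b}a+(2m-1)\bigl(m(b-1)-N\bigr)+2m\nu-m(m-1). $$
We collect the terms in $N$ and $\nu$, divide by $m$ and use (\ref{seifert}):
$$ 4g\le2(N-\nu)\le\Bigl(2m-1+\frac ma\Bigr)b-3m+2
   =\frac{4p^2-7p+2}{2p-1}\,b-3p+5 . $$
This is theorem \ref{genus}. For $K_{p,q}$ we have $4g=2(p-1)(q-1)$, and then
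$$ (2p-1)(4g+3p-5)=(4p^2-7p+2)(q+1)+p(q-2p)+1, $$
which proves the inequality of theorem \ref{main}. It remains to decide when
$b=q+1$.
\pn
$\rhd$ {\bf Case $q>2p$.} The inequality gives $b>q+1$.
\pn
$\rhd$ {\bf Case $q<2p-1$.} Lemma \ref{deg} gives $b\ge2p>q+1$.
\pn
$\rhd$ {\bf Case $q=2p-1$.} A parametrization with $b=2p=q+1$ is given in
paragraph \ref{small}.
\EPf

\subsection{Proof of lemmas A and B}\label{AB}
{\bf Proof of lemma A}.\\
Let $j=\max|\ell_i|$. Some region has index $\pm(j+\frac12)$. A path from this
region to an unbounded one meets circles whose levels have absolute values
$j,j-1,\dots,1$. Hence
$$ 2\sum|\ell_i|\le j(j+1)+2j(\nu-j)=2j\nu-j(j-1). $$
The right-hand side increases with $j$ for $j\le\nu$, and we have
$j\le m\le\nu$.
\EPf
\pn
{\bf Proof of lemma B}.\\
Write $N=N_++N_-$, where $N_+$ counts the crossings at which the two branches
have the same sign $\sigma$. At a point with vertical tangent, let $\kappa=1$ if
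the curve turns left and $\kappa=-1$ if it turns right. Let $\omega_c=1$ if $c$
is a local maximum of $x$, and $\omega_c=-1$ otherwise. Then
$\kappa_c=\omega_c\sgn y'(c)$. We put $I_c=I(x(c),y(c))$. The lemma follows from
the two inequalities
\begin{align}
N_-&\le2\sum|\ell_i|-m-\sum_c\kappa_cI_c,\label{minus}\\
N_+&\le\frac{m^2b}a+(2m-1)S+m+\sum_c\kappa_cI_c.\label{plus}
\end{align}
$\rhd$ {\bf Proof of (\ref{minus}).}
We add the products $\kappa\cdot(\hbox{level})$ over all the vertical tangents of
the smoothed curves. Along a circle the numbers $\kappa$ add up to $\pm2$, so the
total is at most $2\sum|\ell_i|$.

At a critical point, $I_c$ is the index on the convex side of the curve. The
level is thus $I_c+\kappa_c/2$, and the contribution is $\kappa_cI_c+\frac12$.
Smoothing a crossing counted by $N_+$ creates no vertical tangent. Smoothing any
other crossing creates two of them, pointing the same way. If they point upwards,
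the left one has $\kappa=1$, the right one has $\kappa=-1$, and the level of the
left one is greater by $1$. If they point downwards, all these signs are
reversed. In both cases the pair contributes $1$. The total is therefore
$N_-+m+\sum\kappa_cI_c$.
\pn
$\rhd$ {\bf Proof of (\ref{plus}).}
Let $\HH$ be the upper half-plane. It contains no critical value of $x$, so the
roots of $x(t)=\xi$ are holomorphic functions of $\xi\in\HH$, continuous up to
$\RR$. None of them takes a real value on $\HH$. Looking at large $\xi$, we see
that $m+1$ of them lie in $\HH$ and $m$ in $-\HH$. Let
$$ \Phi(\xi)=\prod y[t',t], $$
the product being over the $\binom{m+1}2+\binom m2=m^2$ pairs of roots lying in
the same half-plane. By genericity, $\Phi$ does not vanish at the critical values
of $x$. It is holomorphic near every other real point, and it has at least $N_+$
real zeros, counted with multiplicity. At infinity $\Phi\sim C\xi^d$, with
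$C\neq 0$ and $d\le m^2(b-1)/a$.

We shall construct a continuous function $\Theta$ on $\RR$ such that
$\Phi e^{-i\Theta}$ is real. The argument principle, on a large half-disc
indented at the real zeros, then gives
\begin{equation}\label{arg}
\pi N_+\le\pi\,\frac{m^2(b-1)}a+\Theta(+\infty)-\Theta(-\infty).
\end{equation}

We first describe the non-real roots of $x(t)=\xi$ for real $\xi$. When $\xi$
enters the half-line $E_c=\{\omega_c(\xi-x(c))>0\}$, two conjugate roots leave
$c$. Let $h_c(\xi)$ be the one in $\HH$. It stays simple. It cannot return to
$\RR$, for the harmonic function $\im x$ would then vanish on the boundary of a
bounded domain. So $h_c$ is defined on the whole of $E_c$. For the same reason,
any non-real root can be followed, off the real axis, to $\xi=+\infty$ or to
$\xi=-\infty$. There are only $m$ roots in $\HH$ at each of these ends, so every
non-real root is some $h_c$ or $\bar h_c$.

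A real root $t$ is a limit of roots in $\HH$ if $\sigma(t)=1$, and of roots in
$-\HH$ if $\sigma(t)=-1$. In $\Phi(\xi)$, the factors with two real roots are
real, and those with two non-real roots come in conjugate pairs. Therefore
$$ \arg\Phi(\xi)\equiv\sum_{c\,:\ \xi\in E_c}\ \sum_t\sigma(t)\arg y[h_c(\xi),t]
\pmod\pi, $$
where $t$ runs over the real roots of $x(t)=\xi$. For non-real $w$, let
$\alpha(w)=-\arctan(\re w/\im w)$, so that $|\alpha|<\pi/2$ and
$\alpha(w)\equiv\arg w-\pi/2\pmod\pi$. The inner sum is congruent to $A_c-B_c$,
where
$$ A_c(\xi)=\sum_t\sigma(t)\,\alpha\bigl(y(h_c(\xi))-y(t)\bigr),\qquad
   B_c(\xi)=\sum_t\sigma(t)\,\alpha\bigl(h_c(\xi)-t\bigr). $$
Real roots appear and disappear in pairs with opposite signs $\sigma$. Hence
$B_c$ is continuous on $E_c$, and so is $A_c$ wherever $y(h_c)$ is not real. If
$\xi\to\xi_0$, and $y(h_c)$ tends to a real number $\eta$ from $\pm\HH$, then
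\begin{equation}\label{limit}
A_c(\xi)\longrightarrow\mp\pi I(\xi_0,\eta).
\end{equation}
This happens at $\xi_0=x(c)$ and, for all $c$ together, at the $S$ solitary
points. At a solitary point there are at most $a-2$ real roots, so the jump of
$A_c$ is a multiple of $\pi$ of size at most $(2m-1)\pi$.

Remove the jumps of $A_c-B_c$. Subtract its limit at $x(c)$, which is a multiple
of $\pi$ because the numbers $y[c,t]$ are real and nonzero. Extend the result by
$0$ outside $E_c$, and let $\Theta$ be the sum of these $2m$ functions.

By (\ref{limit}), we have $-\omega_cA_c\to\pi\kappa_cI_c$ at $x(c)$. Near the
infinite end of $E_c$ there is only one real root, so $|A_c|\le\pi/2$. The
contribution of the $A_c$ to $\Theta(+\infty)-\Theta(-\infty)$, including the
removal of the jumps, is thus at most
$$ \pi\Bigl(\sum_c\kappa_cI_c+m+(2m-1)S\Bigr). $$
The signs $\sigma$ of the real roots of $x(t)=x(c)$ on the left and on the right
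of $c$ add up to $0$ and $1$ for a maximum, and to $1$ and $0$ for a minimum. It
follows that $-\omega_cB_c\to-\pi/2$ at $x(c)$. At infinity the roots approach a
regular $a$-gon, so the $\omega_cB_c$ tend to the numbers $\pi j/a$,
$1\le j\le m$, each obtained twice. The contribution of the $-B_c$ is thus
$$ -\pi\Bigl(\frac{m(m+1)}a-m\Bigr)=\frac{\pi m^2}a. $$
Substituting both contributions in (\ref{arg}), we obtain (\ref{plus}).
\EPf

\section{Parametrized models of $K_{p,q}$}
\subsection{Parametrization of $K_{p,q}$ for $q<2p$}\label{small}
Here $e_k\in\{1,2\}$, $e_1=1$ and $e_p=2$. The set $E=\{2k-1:e_k=2\}$ has $q-p$
elements, and it contains $a$ but not $1$. Let $R$ be the Chebyshev polynomial of
degree $2(q-p)$ defined by
$$ R(2+\cos\theta)=-\cos\bigl(2(q-p)\theta\bigr). $$
On $[1,3]$ it goes from $-1$ to $1$ and back $q-p$ times. We can therefore choose
$1<t_1<\cdots<t_a\le3$ such that
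$$ R(t_i)=-1\ \hbox{ if } i\in E,\qquad R(t_i)=\frac i{2p}\ \hbox{ if } i\notin E. $$
Let $L$ be the polynomial of degree less than $a$ such that $L(t_i)=(-1)^i$. Fix
$\lambda>0$ smaller than all the numbers $|L[t_i,t_j]\,R[t_i,t_j]|$ with $j-i$
odd. Consider the curve of degree $(2p-1,2p,2q-1)$:
$$ x=\prod_{i=1}^a(t-t_i),\qquad y=t\,x+\eps L(t),\qquad z=R(t)\,x+\eps\lambda t. $$
We show that it satisfies the hypotheses of lemma \ref{rec} for small $\eps>0$.
\pn
$\rhd$ {\bf The projection.} Put $t_0=-\infty$ and $t_{a+1}=+\infty$. The
function
$$ \frac yx=t-\eps\sum_{i=1}^a\frac1{|x'(t_i)|\,(t-t_i)} $$
increases from $-\infty$ to $+\infty$ on each interval $(t_i,t_{i+1})$. So the
plane curve turns monotonically around the origin, its polar angle being
$\pi/2+2\pi s$ with $0<s<p$ and $s(t_i)=i/2$. Let $r$ be the polar radius.
Outside a large disc the curve consists of two disjoint arcs. We bend them to
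meet on the positive $y$-axis, which does not change the knot.
\pn
$\rhd$ {\bf The marks.} Let $u_i$ be the root of $y$ in $(t_i,t_{i+1})$. As
$\eps\to0$, we have $u_0\to0$ and $r(u_0)\to|x(0)|>0$. For $i\ge1$ we have
$u_i\to t_i$ and $r(u_i)\sim\eps/t_i$. Thus the point of parameter $u_i$ is
nearer to the origin than the earlier points $u_{i-2},u_{i-4},\dots$ of the same
ray.

For $1\le i\le a$, fix $v_i\in(t_i,t_{i+1})$ independently of $\eps$. The earlier
parameters on the same ray tend to $t_{i-1},t_{i-3},\dots$, so their points tend
to the origin. They are thus nearer to it than the point of parameter $v_i$.

We take as marks the $u_i$ and $v_i$ for $i$ in the set
$M=\{1\}\cup\{2,4,\dots,a-1\}\cup E$, which has $q$ elements. We have just
checked (ii). Condition (i) holds because $k-1<s(v_i)<k$ exactly when $i=2k-2$ or
$i=2k-1$.
\pn
$\rhd$ {\bf The crossings.} Let $t'<t$ have the same projection. These parameters
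are bounded, because $x(t')=x(t)$ and $a$ is odd. The equation $y(t')=y(t)$ reads
$x(t)=-\eps L[t',t]$. Hence $(t',t)$ is close to some $(t_i,t_j)$, and $i<j$
because $x$ is injective near each of its roots. Moreover
$$ y(t)=\eps\bigl(L(t)-tL[t',t]\bigr),\qquad
   z[t',t]=\eps\bigl(\lambda-L[t',t]\,R[t',t]\bigr). $$
Condition (iii) requires $z[t',t]<0$ if $j\in M$ and $t>u_j$, and $z[t',t]>0$
otherwise.

If $j-i$ is even, then $L[t_i,t_j]=0$. So $z[t',t]>0$. Also $y(t)$ has the sign
of $y(t_j)$, that is, $t<u_j$.

If $j-i$ is odd, then $L[t_i,t_j]=2(-1)^j/(t_j-t_i)$. So $y(t)/\eps$ is close to
$-(-1)^j(t_j+t_i)/(t_j-t_i)$, and $t>u_j$. The number $R[t_i,t_j]$ is negative if
$j\in E$ and positive otherwise. Hence $z[t',t]<0$ if $j$ is even or $j\in E$,
and $z[t',t]>0$ if not.
\pn
The curve is therefore an embedding, and it parametrizes $K_{p,q}$. By lemma
\ref{deg} its first two degrees are minimal. So is the third one, since some
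coordinate must have degree at least $2q-1>2p$. This proves theorem \ref{exact}.
\EPf

\subsection{Parametrization of $K_{p,q}$ for large $q$}
Let $p\ge3$. Fix a monic polynomial $x$ of degree $a$ with $a$ distinct real
roots, and let $\tau_1<\cdots<\tau_a$ be its local inverses near $0$. Over a
small interval of abscissae $\xi$ around $0$, a curve $(x,y,z)$ is a braid whose
strands are $(y_i,z_i)=(y\circ\tau_i,z\circ\tau_i)$. We require that $z_i=i$ at
both ends of this braid, and that $z$ increase with $t$ outside it. The rest of
the curve then projects to a simple zigzag in the $xz$-plane. It joins the
strands $2j-1$ and $2j$ by a cap on the right, and the strands $2j$ and $2j+1$ by
a cap on the left. The configurations with $z_i=i$ form a convex set, which we
take as base point. The knot depends only on the resulting pure braid $\beta$,
and we denote it by $K(\beta)$.

Let $U_j=\{1,3,\dots,2j-1\}$, $D_j=\{2,4,\dots,2j\}$, $U=U_p$ and $D=D_m$. We say
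that a strand is {\em in front} of another if it has smaller $y$. For a set $J$
of strands, $T_J$ is the full twist of these strands after they have been brought
in front of all the others, or behind all the others if $J\subset D$. The
positive sense of rotation is from $Oz$ to $Oy$ as $\xi$ increases. Braids are
written from left to right.
\pn
$\rhd$ {\bf A braid for $K_{p,q}$.} Let
$$ \beta_0=\prod_{j=1}^p\bigl(T_{U_j}T_{U_{j-1}}^{-1}\bigr)^{e_j}. $$
With $U$ in front of $D$, the zigzag is a helix of $p$ turns around the $z$-axis.
In $K(\beta_0)$, its $j$-th turn makes $e_j$ loops around the previous turns,
going down on the inner side and up on the outer side. Marking the innermost and
the outermost point of each loop, we see from lemma \ref{rec} that
$K(\beta_0)=K_{p,q}$.

We now spread the twisting over all the strands. Let $k=e_p=\lceil q/p\rceil$ and
$\rho=\lfloor k/10\rfloor$, and put
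$$ \gamma=\prod_{j=1}^m\bigl(T_{D_j}T_{D_{j-1}}^{-1}\bigr)^{e_j-k},\qquad
   W=T_{U\cup D}^{-1}T_U^2T_D^2, $$
$$ \beta=\bigl(T_{U\cup\{a-1\}}^{-1}T_U\bigr)^{2\rho}\;W^\rho\;\gamma\;
   \bigl(T_{U\cup\{2\}}^{-1}T_U\bigr)^{2\rho}\;W^\rho\;T_U^{\,k-8\rho}. $$

\begin{lemma}
We have $K(\beta)=K_{p,q}$.
\end{lemma}
\Pf
Let $P=T_{U\setminus\{1\}}$ and $Q=T_{U\setminus\{a\}}$. The following moves do
not change the knot.
\begin{itemize}
\item We may delete the central twist $T_{U\cup D}$, by rotating all the right
caps together.
\item At the right end of the braid we may replace $T_{D_j}$ by $T_{U_j}$, by
sliding the twist along $j$ parallel caps. In particular $T_D$ becomes $Q$. At
the left end we may likewise replace $T_D$ by $P$.
\item At the right end we may replace $T_{U\cup\{2\}}$ by $P$. Their quotient
only carries the pair of strands $\{1,2\}$ around $U\setminus\{1\}$, and the cap
joining this pair can be pulled back along it. At the left end we may likewise
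replace $T_{U\cup\{a-1\}}$ by $Q$.
\end{itemize}
The same holds for powers of these twists. A braid on the front strands $U$
commutes with every twist appearing in $\beta$. So each factor in turn can be
brought to an end and replaced, which reverses the order of the factors treated
at that end. At the left end, $T_{U\cup\{a-1\}}^{-2\rho}T_D^{2\rho}$ becomes
$P^{2\rho}Q^{-2\rho}$. At the right end,
$\gamma\,T_{U\cup\{2\}}^{-2\rho}T_D^{2\rho}$ becomes
$Q^{2\rho}P^{-2\rho}\beta_0T_U^{-k}$. The total exponent of $T_U$ in $\beta$ is
$k$, so the product is $\beta_0$.
\EPf
\pn
$\rhd$ {\bf Conditions on $y$.} Suppose that the $y_i$ are distinct at each of
finitely many abscissae. Near these abscissae we can change the heights $z_i$
freely, and elsewhere we keep them constant and distinct. The braid then depends
only on the chosen heights and on the orders of the $y_i$ at these abscissae.
Three consecutive abscissae, with orders $o,o',o$, allow us to produce
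\begin{itemize}
\item $T_{U\cup\{i\}}^{-1}T_U$, if $o$ begins with $U$ followed by $i$, and $o'$
is obtained by moving $i$ in front of $U$;
\item $T_U$, if $o$ begins with $U$, and $o'$ is obtained by reversing $U$;
\item $W$, if $o$ begins with $U$, and $o'$ is the reverse of $o$.
\end{itemize}
In the first case the strand $i$ passes once over and once under $U$. In the
second case the heights are monotone along $U$, so that each step is a positive
half twist. In the third case we do this for both $U$ and $D$, and we put one
block above the other so that their mutual crossings are negative.

Two abscissae suffice for $\gamma$, whose exponents are $0$ or $-1$. At both of
them $U$ is in front of $D$. At the first one, $y_{2j}$ decreases with $j$, and
we lower each strand $2j$ with $e_j<k$ under all those of $D_{j-1}$. At the
second one, $y_{2j}$ increases with $j$, and we restore the heights. Each strand
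$2j$ stays outside the convex hull of $D_{j-1}$ and winds $e_j-k$ times around
it, so we obtain $\gamma$.
\pn
$\rhd$ {\bf The polynomial $y$.} Let $F_1,\dots,F_5$ be monic of degrees
$4\rho,\ 2\rho,\ 4\rho,\ 2\rho,\ 2(k-8\rho)$. We take the roots of $F_l$ simple
and in a short open interval $J_l$ around $l$, so that $F_l>0$ outside $J_l$. If
$\rho=0$, we disregard $J_1,\dots,J_4$. For short enough intervals we have
$$ (a-1)|F_1|<2F_3\ \hbox{ on } J_1,\qquad
   2|F_3|<(a-1)F_1\ \hbox{ on } J_2\cup\cdots\cup J_5 . $$
Choose a sample point in each of the subintervals into which the roots of $F_l$
divide $J_l$. For a small $\lambda>0$, put
$$ G_i=i\,F_2F_4\cdot
\begin{cases}
\lambda F_5&\hbox{if } i\in U,\\
F_3&\hbox{if } i=2,\\
F_1&\hbox{if } i=a-1,\\
1&\hbox{otherwise.}
\end{cases} $$
Let $n_i=2k-12\rho$ in the first three cases, and let $n_i=4\rho$, which is
smaller, in the last one. Then $\deg G_i\le n_i$.

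By Hermite interpolation, there is a polynomial $y_\eps$ of degree less than
$\sum(n_i+1)$ such that the Taylor polynomial of order $n_i$ of
$y_\eps\circ\tau_i$ at $0$ is $\eps^{n_i}G_i(\xi/\eps)$. Its coefficients stay
bounded as $\eps\to0$, so
$$ y_\eps(\tau_i(\eps X))=\eps^{n_i}\bigl(G_i(X)+O(\eps)\bigr). $$
For small $\eps>0$ we can read off the orders at the sample points $X$. The
strands of $U$ are the nearest to $y=0$, and those of $D\setminus\{2,a-1\}$ are
the farthest. In $J_1$ the strand $a-1$ is alternately just behind and just in
front of $U$, and in $J_3$ the strand $2$ does the same. In $J_2$ and $J_4$ the
whole order is reversed at each step. In $J_5$ only $U$ is reversed. At the first
sample point of each interval, $U$ is in front. We thus obtain the five factors
of $\beta$ other than $\gamma$.

To insert $\gamma$, choose $\xi'<\xi''$ between $\eps J_2$ and $\eps J_3$. By
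Lagrange interpolation, some polynomial $y^*$ of degree less than $2a$ has the
two required orders over $\xi'$ and $\xi''$. For small $\delta>0$, the polynomial
$$ y=(x-\xi')(x-\xi'')\,y_\eps+\delta y^* $$
has all the required orders. So there is a smooth height $z$ giving the knot
$K(\beta)$. We replace it by a polynomial which is $C^1$-close to it on a large
interval. This preserves the knot, since outside this interval $x$ separates the
parameters.

Finally, write $k=10\rho+k_0$, with $0\le k_0\le9$. As $k<q/p+1$, we get
\begin{align*}
\deg y&\le(p+2)(2k-12\rho)+4\rho(p-3)+3a-1\\
&=\frac{6p+2}5\,k+\frac{4p+18}5\,k_0+6p-4
\ \le\ \frac{6p+2}{5p}\,q+\frac{72(p+2)}5 .
\end{align*}
The last term is at most $24p$ for $p\ge3$. This proves theorem \ref{upper}.
\EPf

\section*{Conclusion}
The torus knots that attain the B\'ezout bound are exactly the $K_{p,2p-1}$. The
lexicographic degree of $K_{p,q}$ is now known for $q<2p$, as well as for $p=2$.
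We have not determined it for $p\ge3$ and $q>2p$. In that range its second entry
satisfies
$$ \Bigl(1+\frac1{4p}\Bigr)q\ <\ b\ \le\ \Bigl(\frac65+\frac2{5p}\Bigr)q+24p . $$
For $p=3$, theorems \ref{main} and \ref{upper} place all the limit values of
$b/q$ between $20/17$ and $4/3$.

\begin{thebibliography}{KNY}
\bibitem[BKP]{BKP} E. Brugall\'e, P.-V. Koseleff, D. Pecker,
{\em On the lexicographic degree of two-bridge knots}, arXiv:1411.5793.
\bibitem[DO]{DO} A. Durfee, D. O'Shea, {\em Polynomial knots},
arXiv:math/0612803.
\bibitem[GL]{GL} P. Galashin, T. Lam, {\em Monotone links in DAHA and EHA},
arXiv:2307.16794.
\bibitem[KNY]{KNY} H. Kim, S. No, H. Yoo, {\em Petal number of torus knots using
superbridge indices}, arXiv:2209.14702.
\bibitem[KP]{KP} P.-V. Koseleff, D. Pecker, {\em On polynomial torus knots},
arXiv:math/0610663.
\bibitem[Ku]{Ku} N. H. Kuiper, {\em A new knot invariant}, Math. Ann. 278 (1987).
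\bibitem[LL]{LL} E.-K. Lee, S.-J. Lee, {\em Petal grid diagrams of torus knots},
arXiv:2310.19486.
\bibitem[MM]{MM} P. Madeti, R. Mishra, {\em Minimal degree sequence for torus
knots of type $(p,2p-1)$}, J. Knot Theory Ramifications 15 (2006).
\bibitem[Mi]{Mi} R. Mishra, {\em Polynomial representation of torus knots of type
$(p,q)$}, J. Knot Theory Ramifications 8 (1999).
\bibitem[Ni]{Ni} Z. Nie, {\em Petal diagram from simple braids},
arXiv:2310.09569.
\bibitem[RS]{RS} A. Ranjan, R. Shukla, {\em On polynomial representation of torus
knots}, J. Knot Theory Ramifications 5 (1996).
\bibitem[Ro]{Ro} V. A. Rokhlin, {\em Complex orientations of real algebraic
curves}, Funct. Anal. Appl. 8 (1974).
\bibitem[Sc]{Sc} H. Schubert, {\em \"Uber eine numerische Knoteninvariante},
Math. Z. 61 (1954).
\bibitem[Sh]{Sh} A. R. Shastri, {\em Polynomial representations of knots},
T\^ohoku Math. J. 44 (1992).
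\bibitem[Va]{Va} V. A. Vassiliev, {\em Cohomology of knot spaces},
Adv. Soviet Math. 1 (1990).
\bibitem[Vi]{Vi} O. Viro, {\em Generic immersions of the circle to surfaces and
the complex topology of real algebraic curves}, Amer. Math. Soc. Transl. (2) 173
(1996).
\bibitem[Ya]{Ya} S. Yamada, {\em The minimal number of Seifert circles equals the
braid index of a link}, Invent. Math. 89 (1987).
\end{thebibliography}

\end{document}
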